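\documentclass{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An explicit Kadec norm for products of\\ compact linearly ordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Burke, Kubi\'s and
Todor\v{c}evi\'c that $C(K)$ has a pointwise Kadec renorming whenever
$K$ is a product of compact linearly ordered spaces. The norm is given
by one formula, regardless of the number of factors, and is verified
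by an elementary argument. The method also applies to closed
sublattices of finite products, which answers a question of Kubi\'s,
Molt\'o and Troyanski.
\end{abstract}

\section{Introduction}

Let $K$ be a compact space and let $D$ be a dense subset of $K$. We
write $\tau_p(D)$ for the topology on $C(K)$ of pointwise convergence
on $D$, and $\tau_p$ for $\tau_p(K)$. A norm on $C(K)$ is
\emph{$\tau_p(D)$-Kadec} if $\tau_p(D)$ and the norm induce the same
topology on its unit sphere.

Haydon, Jayne, Namioka and Rogers \cite{HJNR} constructed an equivalent
$\tau_p$-Kadec norm on $C(L)$ for each compact linearly ordered space
$L$. Burke, Kubi\'s and Todor\v{c}evi\'c \cite[Theorem~4.9]{BKT}
extended this to arbitrary products, in the following strong form. If
$L_\alpha$, $\alpha\in A$, are compact linearly ordered spaces, and each
$D_\alpha\subseteq L_\alpha$ is dense and contains all pairs of adjacent
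points, then $C(\prod_\alpha L_\alpha)$ has an equivalent
$\tau_p(\prod_\alpha D_\alpha)$-Kadec norm. Their proof has two parts.
Finite products are treated with a separate sequence of vector-valued
variations for each coordinate. Infinite products are then reached by
transfinite induction, using a renorming lemma of Troyanski type, long
sequences of projections and inverse limits of retractions.

We prove this theorem directly (Theorem~\ref{main}). Call two pairs of
points of the product disjoint if, in every coordinate, the intervals
which they span do not overlap. Let $v_m(f)$ be the supremum of the sums
of increments of $f$ over $m$ disjoint pairs. The norm is
\[
\|f\|=\|f\|_\infty+\sum_{m\ge1}2^{-m}v_m(f).
\]
For large $m$, a family of pairs which nearly attains $v_m(f)$ also
nearly attains $v_{m+2}(f)$. Hence any further pair for which we can
make room in the family has a small increment, both for $f$ and for the
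functions pointwise close to $f$ on the sphere. This one estimate
controls a small move in a single coordinate. Since the points of a pair
may differ in many coordinates, it also controls an arbitrary move
outside a finite set of coordinates. The second part of the proof in
\cite{BKT} is therefore not needed, and we use no renorming theorem.

Several ingredients are borrowed. Variations with a bounded number of
terms, the smallness of their successive differences, and the
subdivision of a nearly optimal family are taken from
\cite[Section~3]{BKT}, which builds on \cite{HJNR}. For a real interval,
$v_m$ is the modulus of variation of Chanturiya \cite{Ch}. What we add
is the use of a single modulus for the whole product, and the resulting
proof. The theorems of \cite{BKT} on general inverse limits and on the
three-space property are not considered here.

By counting the large increments of a function, Kubi\'s, Molt\'o and
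Troyanski \cite[Section~4]{KMT} showed that $(C(M),\tau_p)$ has a
countable cover by sets of small local norm-diameter when $M$ is a
closed sublattice of a finite product of compact linearly ordered
spaces. They asked whether $C(M)$ has a $\tau_p$-Kadec renorming. In
Section~4 we show that it does. That section is not used in the proof of
the product theorem.

Functions are real-valued, and lsc stands for lower semi-continuous.
Two distinct points of a linearly ordered set are \emph{adjacent} if
there is no point strictly between them. Round and square brackets
denote intervals, $\pair xy$ denotes a pair of points, and $\le$,
$\vee$, $\wedge$ are taken coordinatewise in products.

\section{Preliminaries}

The first fact is standard (cf.\ \cite[Corollary~2.5]{BKT}).

\begin{proposition}\label{sphere}
Let $Z$ be dense in a compact space $K$, and let $v_m$, $m\ge1$, be
$\tau_p(Z)$-lsc seminorms on $C(K)$ with $v_m\le 2m\|\cdot\|_\infty$.
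Then
\begin{equation}\label{norm}
\|f\|=\|f\|_\infty+\sum_{m\ge1}2^{-m}v_m(f)
\end{equation}
is a $\tau_p(Z)$-lsc norm with $\|f\|_\infty\le\|f\|\le5\|f\|_\infty$,
and each $v_m$ is $\tau_p(Z)$-continuous on its unit sphere.
\end{proposition}

\begin{proof}
The bounds follow from $\sum_m 2m2^{-m}=4$. The supremum norm is
$\tau_p(Z)$-lsc because $Z$ is dense, and sums of nonnegative lsc
functions are lsc. On the unit sphere,
$2^{-m}v_m=1-\|\cdot\|_\infty-\sum_{k\ne m}2^{-k}v_k$, so there $v_m$ is
upper semi-continuous as well.
\end{proof}

From now on $K=\prod_{\alpha\in A}L_\alpha$, where the $L_\alpha$ are
nonempty compact linearly ordered spaces, and $D_\alpha$ is a dense
subset of $L_\alpha$ containing all pairs of adjacent points. We regard
the sets $L_\alpha$ as pairwise disjoint. For $x,y\in K$ put
\[
\Delta(x,y)=\bigcup_{\alpha\in A}
(x_\alpha\wedge y_\alpha,\;x_\alpha\vee y_\alpha]
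\ \subseteq\ \bigcup_{\alpha\in A}L_\alpha .
\]
We use uniform continuity in the following form.

\begin{lemma}\label{boxes}
For $f\in C(K)$ and $\eps>0$ there is a finite set
$E\subseteq\bigcup_\alpha D_\alpha$ such that $|f(x)-f(y)|\le\eps$
whenever $x,y\in K$ satisfy one of the following conditions.
\begin{enumerate}
\item[{\rm(a)}] $\Delta(x,y)\cap E=\emptyset$.
\item[{\rm(b)}] For each $\alpha$ with $x_\alpha\ne y_\alpha$, both
$x_\alpha$ and $y_\alpha$ lie in an interval $[a,b]$ such that $(a,b)$
is nonempty and misses $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{box} is a subset of $K$ defined by finitely many inequalities
of the form $z_\alpha\ge c$ or $z_\alpha\le c$ with $c\in D_\alpha$. If
$s<t$ in $L_\alpha$, there is $c\in D_\alpha\cap(s,t]$ such that
$[c,\rightarrow)$ is a neighborhood of $t$: take $c\in(s,t)$ if this
interval is nonempty, and $c=t$ otherwise. By this and the symmetric
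statement, every point of $K$ has a neighborhood base consisting of
boxes. So $K$ is covered by finitely many boxes on each of which $f$ has
oscillation at most $\eps$. Let $E$ be the set of the points $c$ used to
define them. In each case we choose $z\in K$ so that a box of the cover
which contains $z$ also contains $x$ and $y$.

(a) Take $z=x\vee y$. An inequality $z_\alpha\le c$ passes to $x$ and
$y$. So does $z_\alpha\ge c$ for $c\in E$, since otherwise
$c\in\Delta(x,y)$.

(b) Take $z_\alpha\in(a,b)$ when $x_\alpha\ne y_\alpha$, and
$z_\alpha=x_\alpha$ otherwise. In the former case, for
$c\in E\cap L_\alpha$, the inequality $z_\alpha\ge c$ forces $a\ge c$,
and $z_\alpha\le c$ forces $b\le c$.
\end{proof}

\section{Products of linearly ordered spaces}

Fix $d\in\prod_\alpha D_\alpha$ and let
\[
Z=\Bigl\{x\in\prod_{\alpha\in A}D_\alpha :
x_\alpha=d_\alpha\text{ for all but finitely many }\alpha\Bigr\}.
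\]
This is a dense subset of $K$. A finite family $\cP$ of pairs
$\pair xy$ is \emph{disjoint} if the corresponding sets $\Delta(x,y)$
are pairwise disjoint. Define
\[
f[\cP]=\sum_{\pair xy\in\cP}|f(x)-f(y)|,
\qquad v_m(f)=\sup_{\cP}f[\cP],
\]
where the supremum is over the disjoint families of at most $m$ pairs of
points of $Z$. Each $v_m$ is a supremum of $\tau_p(Z)$-continuous
seminorms, and $v_m\le2m\|\cdot\|_\infty$. Thus
Proposition~\ref{sphere} applies. Let $\|\cdot\|$ be the norm
\eqref{norm}, and let $S$ be its unit sphere with the topology
$\tau_p(Z)$.

\begin{lemma}\label{slow}
Let $f$, $\eps$ and $E$ be as in Lemma~\ref{boxes}. If $m>|E|$ and
$k\ge1$, then $v_{m+k}(f)\le v_m(f)+k\eps$.
\end{lemma}

\begin{proof}
In a disjoint family, at most $|E|$ pairs have $\Delta(x,y)$ meeting
$E$. The others have increments at most $\eps$, by
Lemma~\ref{boxes}(a). If the family has at most $m+k$ pairs, discarding
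at most $k$ of the latter kind leaves at most $m$ pairs.
\end{proof}

\begin{lemma}\label{key}
Let $f\in S$ and $\eps>0$. There are a neighborhood $U$ of $f$ in $S$, a
finite set $F\subseteq A$, and maps
$\varrho_\alpha\colon L_\alpha\to D_\alpha$ with finite range, such that
$|g(u)-g(w)|\le6\eps$ whenever $g\in U$, $u,w\in Z$, and either
\begin{enumerate}
\item[{\rm(i)}] $u$ and $w$ agree on $F$, or
\item[{\rm(ii)}] $w$ is obtained from $u$ by changing one coordinate
$u_\alpha$ to $\varrho_\alpha(u_\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $E$ from Lemma~\ref{boxes} and fix $m>|E|$. Choose a disjoint
family $\cP$ of at most $m$ pairs from $Z$ with $f[\cP]>v_m(f)-\eps$.
Let $P_\alpha$ be the finite subset of $D_\alpha$ consisting of
$d_\alpha$, the points of $E\cap L_\alpha$, and the $\alpha$-th
coordinates of the points occurring in $\cP$. Then
$F=\{\alpha:P_\alpha\ne\{d_\alpha\}\}$ is finite, so
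$G=\prod_\alpha P_\alpha$ is a finite subset of $Z$. Let
$\varrho_\alpha(t)$ be the largest element of $P_\alpha$ which is
$\le t$, or $\min P_\alpha$ if there is none. By
Proposition~\ref{sphere},
\[
U=\Bigl\{g\in S: v_{m+2}(g)<v_{m+2}(f)+\eps\ \text{ and }\
|g-f|<\frac{\eps}{2m+2}\text{ on }G\Bigr\}
\]
is a neighborhood of $f$ in $S$.

Let $u,w$ satisfy (i) or (ii). We claim that there is a disjoint family
$\cQ$ of at most $m+1$ pairs from $G$ such that
\begin{equation}\label{room}
f[\cQ]\ge f[\cP]-\eps
\quad\text{and}\quad
\Delta(u,w)\cap\Delta(x,y)=\emptyset\ \text{ for all }\pair xy\in\cQ.
\end{equation}
If $\Delta(u,w)$ misses $\Delta(x,y)$ for every $\pair xy\in\cP$, take
$\cQ=\cP$. This covers case (i), because the points occurring in $\cP$
all agree outside $F$.

Suppose then that (ii) holds and that $\Delta(u,w)$ meets $\Delta(x,y)$
for some $\pair xy\in\cP$. We may assume $x_\alpha<y_\alpha$. Put
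$t=u_\alpha$. Since $u\ne w$, we have $t\notin P_\alpha$. If $t$ were
below or above all of $P_\alpha$, then $\Delta(u,w)$ would be
$(t,\min P_\alpha]$ or $(\max P_\alpha,t]$, and both of these miss
$(x_\alpha,y_\alpha]$. Hence $a<t<b$ for consecutive elements $a,b$ of
$P_\alpha$, and $\Delta(u,w)=(a,t]\subseteq(a,b]$. As $(a,b]$ meets
$(x_\alpha,y_\alpha]$ and $x_\alpha,y_\alpha\in P_\alpha$, we get
$x_\alpha\le a<b\le y_\alpha$.

Let $x',y'\in G$ be obtained from $x$ by changing its $\alpha$-th
coordinate to $a$ and to $b$, respectively. Then $\Delta(x,y)$ is the
disjoint union of
\[
\Delta(x,x')=(x_\alpha,a],\qquad \Delta(x',y')=(a,b],\qquad
\Delta(y',y)=\Delta(x,y)\setminus(x_\alpha,b].
\]
Form $\cQ$ by replacing $\pair xy$ in $\cP$ with $\pair x{x'}$ and
$\pair{y'}y$. This family is disjoint and leaves $(a,b]$ uncovered.
Lemma~\ref{boxes}(b) gives $|f(x')-f(y')|\le\eps$, so
$f[\cQ]\ge f[\cP]-\eps$ by the triangle inequality. This proves the
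claim.

Now let $g\in U$. Then $g[\cQ]\ge f[\cQ]-\eps>v_m(f)-3\eps$, while
$v_{m+2}(g)<v_m(f)+3\eps$ by Lemma~\ref{slow}. By \eqref{room}, adding
$\pair uw$ to $\cQ$ gives a disjoint family of at most $m+2$ pairs.
Therefore
\[
|g(u)-g(w)|\le v_{m+2}(g)-g[\cQ]<6\eps. \qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $L_\alpha$, $\alpha\in A$, be any family of compact linearly ordered
spaces, and let $D_\alpha\subseteq L_\alpha$ be dense sets containing
all pairs of adjacent points. Then $\|\cdot\|$ is an equivalent
$\tau_p(Z)$-Kadec norm on $C(\prod_\alpha L_\alpha)$. In particular, it
is $\tau_p(\prod_\alpha D_\alpha)$-Kadec and $\tau_p$-Kadec.
\end{theorem}

\begin{proof}
Fix $f\in S$ and $\eps>0$. Apply Lemma~\ref{key} with $\eps$, and keep
the neighborhood $U_0$ and the finite set $F$. Apply it again with
$\eps/(|F|+1)$, and keep the neighborhood $U_1$ and the maps
$\varrho_\alpha$. Define $r\colon Z\to Z$ by
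\[
r(u)_\alpha=
\begin{cases}
\varrho_\alpha(u_\alpha)&\text{if }\alpha\in F,\\
d_\alpha&\text{if }\alpha\notin F.
\end{cases}
\]
The range of $r$ is finite. We can pass from $u$ to $r(u)$ within $Z$ by
one move of type (i), controlled by $U_0$, and $|F|$ moves of type (ii),
controlled by $U_1$. Hence
\[
|g(u)-g(r(u))|\le6\eps+|F|\cdot\frac{6\eps}{|F|+1}\le12\eps
\qquad(g\in U_0\cap U_1,\ u\in Z).
\]
This holds in particular for $g=f$. The functions $g\in U_0\cap U_1$
with $|g-f|<\eps$ on the range of $r$ form a neighborhood of $f$ in $S$.
Each of them satisfies $|g-f|\le12\eps+\eps+12\eps$ on $Z$, and so
$\|g-f\|_\infty\le25\eps$. Thus $\tau_p(Z)$ is the norm topology on $S$.
The last assertion follows because the other two topologies lie between
$\tau_p(Z)$ and the norm topology.
\end{proof}

\begin{remark}
The norm does not depend on $d$ or on the sets $D_\alpha$, since $v_m$
is unchanged if pairs from all of $K$ are allowed. Indeed, given $f$ and
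$\eps$, define $\varrho_\alpha$ as in the proof of Lemma~\ref{key}. These
maps are nondecreasing and fix the points of $E$. Their product
therefore maps $K$ into $Z$, preserves disjointness of pairs, and sends
each box of the cover in Lemma~\ref{boxes} into itself. So it changes a
sum of $m$ increments of $f$ by at most $2m\eps$.
\end{remark}

\section{Closed sublattices of finite products}

In a sublattice it may be impossible to change one coordinate at a time.
With finitely many factors, however, we can afford to make room in all
the coordinates at once.

\begin{theorem}
Let $M$ be a nonempty closed sublattice of a product
$K=L_1\times\dots\times L_n$ of compact linearly ordered spaces. Then
$C(M)$ has an equivalent $\tau_p$-Kadec norm.
\end{theorem}

\begin{proof}
Define $v_m$ on $C(M)$ as before, but using only pairs $\pair xy$ with
$x,y\in M$ and $x\le y$. Let $S$ be the unit sphere of the norm
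\eqref{norm}, and fix $f\in S$ and $\eps>0$. Apply Lemma~\ref{boxes},
with $D_\alpha=L_\alpha$, to a continuous extension of $f$ to $K$, and
fix $m>|E|$. The proof of Lemma~\ref{slow} gives
$v_{m+n+1}(f)\le v_m(f)+(n+1)\eps$. Choose a disjoint family $\cP$ of at
most $m$ such pairs with $f[\cP]>v_m(f)-\eps$.

Let $P_\alpha$ consist of the endpoints of $L_\alpha$, the points of
$E\cap L_\alpha$, and the $\alpha$-th coordinates of the points
occurring in $\cP$. A \emph{cell} is a product $\prod_\alpha I_\alpha$
in which each $I_\alpha$ is either a singleton from $P_\alpha$, or an
interval $[a,b]$ with $a,b$ consecutive in $P_\alpha$ and
$(a,b)\ne\emptyset$. There are finitely many cells, and they cover $K$.

Fix a cell $C=\prod_\alpha I_\alpha$ which meets $M$. The compact
lattice $M\cap C$ has a least element $p=p_C$ and a greatest element
$q$. For $\pair xy\in\cP$ put
\[
x'=(x\vee p)\wedge y,\qquad y'=(x\vee q)\wedge y .
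\]
These points lie in $M$, and $x\le x'\le y'\le y$. For each $\alpha$,
either $I_\alpha\subseteq[x_\alpha,y_\alpha]$, in which case
$x'_\alpha=p_\alpha$ and $y'_\alpha=q_\alpha$, or $I_\alpha$ lies weakly
below $x_\alpha$ or weakly above $y_\alpha$, in which case
$x'_\alpha=y'_\alpha$. It follows that
$\Delta(x',y')=\Delta(x,y)\cap\Delta(p,q)$, and that
$|f(x')-f(y')|\le\eps$ by Lemma~\ref{boxes}(b). It also follows that
each interval $(p_\alpha,q_\alpha]$ is contained in $\Delta(x,y)$ or
misses it. So $\Delta(p,q)$ meets $\Delta(x,y)$ for at most $n$ pairs of
$\cP$. Replace each of these with $\pair x{x'}$ and $\pair{y'}y$. The
result is a disjoint family $\cQ_C$ of at most $m+n$ pairs which leaves
$\Delta(p,q)$ uncovered and satisfies $f[\cQ_C]>v_m(f)-(n+1)\eps$.

Let $U$ be the set of those $g\in S$ for which
$v_{m+n+1}(g)<v_{m+n+1}(f)+\eps$ and, for every cell $C$ meeting $M$,
\[
g[\cQ_C]>f[\cQ_C]-\eps\quad\text{and}\quad|g(p_C)-f(p_C)|<\eps .
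\]
By Proposition~\ref{sphere}, $U$ is a $\tau_p$-neighborhood of $f$ in
$S$. If $u\in M\cap C$, then $p_C\le u\le q$, so $\pair{p_C}u$ can be
added to $\cQ_C$. Thus
\[
|g(u)-g(p_C)|\le v_{m+n+1}(g)-g[\cQ_C]<(2n+4)\eps\qquad(g\in U).
\]
Applying this to both $g$ and $f$, we obtain
$\|g-f\|_\infty\le(4n+9)\eps$ for all $g\in U$.
\end{proof}

\end{document}
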